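\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Toral rank via Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

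\begin{document}

\begin{abstract}
We study the problem of computing the rational toral rank of a simply connected finite complex. We show that it is equivalent to Hilbert's tenth problem over the rationals. By the recent negative solution of the latter, rational toral rank can be neither computed nor approximated by an algorithm. This holds already for closed manifolds which are formal and rationally elliptic, with a two-stage minimal model. The main construction assigns to a finite family of systems of polynomial equations a Sullivan algebra whose toral rank over any field of characteristic zero is the number of those systems having a solution in that field. We also prove a converse, thereby determining all the ways in which toral rank can depend on the ground field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the rational toral rank $\rk_0(X)$ of a simply connected finite complex $X$ and ask whether it can be computed. This is the largest $\ell$ such that the torus $T^\ell$ acts with finite isotropy groups on some simply connected finite complex of the rational homotopy type of $X$. It is the invariant appearing in Halperin's toral rank conjecture~\cite{Hal85}. It has a description in terms of the Sullivan minimal model: one has to perturb the differential, over a polynomial ring on $\ell$ generators of degree $2$, so that the cohomology is finite-dimensional.

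For elliptic spaces, Allday and Halperin bounded $\rk_0$ by minus the homotopy Euler characteristic~\cite{AH78}. For coformal two-stage spaces with only odd generators, Allday and Puppe identified it with the dimension of the centre of the homotopy Lie algebra; see~\cite[Section 2]{JL04}. Jessup and Lupton obtained bounds for further two-stage spaces, and they point out the computational difficulty of analysing the perturbations in general~\cite{JL04}. Here we show that no general method exists, even for two-stage elliptic spaces.
\medskip

The first parts of the paper are algebraic. The description by minimal models makes sense over any field $K$ of characteristic zero and defines an invariant $\rk_K$, with $\rk_\QQ=\rk_0$. Our main result, Theorem~\ref{T:main}, starts from systems $f_1,\dots,f_r$ of polynomial equations with integer coefficients. It produces a formal, elliptic, two-stage minimal model $E$ such that, for every $K$,
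\[
\rk_K(E)=\#\{\,i \mid f_i \text{ has a solution in } K\,\}.
\]

The construction has two steps. A product of odd spheres has many almost free actions, and we first explain how to select among them. Given finitely many even-dimensional classes, we form an iterated bundle of even spheres over the product. Its almost free actions come from exactly those actions on the base for which the given classes extend to equivariant cohomology; see Proposition~\ref{P:compare}. We then choose the classes. Some of them confine the first differential of the Borel spectral sequence to a prescribed linear space of matrices. Others force a fixed vector to lie in its image. Together these conditions express an arbitrary system of equations.

In the other direction, Theorem~\ref{T:converse} shows that, for any model, the condition $\rk_K\geq \ell$ is equivalent to solvability in $K$ of a system which we can write down. The functions $K\mapsto \rk_K(M)$ are therefore exactly the counting functions displayed above; see Corollary~\ref{C:fields}.
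\medskip

The remaining parts concern algorithms. We show in Theorem~\ref{T:equiv} that computing $\rk_0$ is equivalent to deciding whether a system of equations has a rational solution. That problem has just been shown to be undecidable by OpenAI~\cite{OAI26}, and Bhargava and Burungale have proved that $\ZZ$ is Diophantine in $\QQ$~\cite{BB26}. It follows that $\rk_0$ is not computable. Indeed, for each $r\geq 1$, no algorithm distinguishes toral rank $0$ from toral rank $r$, even among closed formal elliptic manifolds with a suitable fixed dimension and fixed rational homotopy groups; see Theorem~\ref{T:undecidable}. By contrast, $\rk_\RR$ and $\rk_\CC$ are computable. The papers~\cite{OAI26,BB26} are preprints at the time of writing, and we use them only for Theorem~\ref{T:undecidable} and its corollary.
\medskip

Several other algorithmic questions in rational homotopy theory have been answered. Rational homotopy equivalence of simply connected finite complexes is decidable~\cite{Sim25}. Lechuga and Murillo~\cite{LM00} and Amann~\cite{Ama15} prove NP-hardness results for ellipticity and for rational category. Diophantine equations were used to prove undecidability of the extension problem for maps by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner~\cite{CKMVW14}, and by Manin~\cite{Man23}. The shape of our result is close to that of the theorems of Shitov~\cite{Shi16} and Schaefer and \v{S}tefankovi\v{c}~\cite{SS18}, which identify the problem of computing tensor rank over a field with the existential theory of that field. We do not know of earlier work deciding whether toral rank is computable.
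\medskip

Here is the plan of the paper. Section~\ref{S:prelim} collects what we need about toral rank and about systems of equations. Section~\ref{S:lifting} treats the bundles of even spheres. The main construction is in Section~\ref{S:main} and its converse is in Section~\ref{S:converse}. In Section~\ref{S:consequences} we draw the consequences for computability and for change of field. Appendix~\ref{A:manifolds} explains how to pass from our models to manifolds.

\section{Preliminaries}\label{S:prelim}

All fields have characteristic zero. Our reference for rational homotopy theory is~\cite{FHT01}, and we write cdga for commutative differential graded algebra.

\subsection{Toral rank of Sullivan algebras}

By a \emph{model} we mean a minimal Sullivan algebra $M=(\Lambda W,d)$ over $\QQ$ such that $W$ is of finite type and concentrated in degrees at least $2$, and $H(M)$ is finite-dimensional. It is \emph{elliptic} if $W$ is finite-dimensional, and \emph{two-stage} if $W=W'\oplus W''$ with $dW'=0$ and $dW''\subseteq \Lambda W'$. It is \emph{formal} if it is quasi-isomorphic to $(H(M),0)$. We write $M_K$ for $K\otimes M$.

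\begin{defi}
Let $K[t]=K[t_1,\dots,t_\ell]$, with each $t_j$ of degree $2$. A \emph{Borel differential of rank $\ell$} on $M$ over $K$ is a $K[t]$-linear derivation $D$ of $K[t]\otimes M$, of degree $1$, such that $D^2=0$ and $D\equiv d$ modulo the ideal $(t)=(t_1,\dots,t_\ell)$. It is \emph{almost free} if its cohomology is finite-dimensional.

We denote by $\rk_K(M)$ the largest rank of an almost free Borel differential on $M$ over $K$.
\end{defi}

For $w\in W$, the element $Dw$ involves only generators of degree less than $|w|$. So $(K[t]\otimes M,D)$ is a relative Sullivan algebra over $K[t]$, and each subalgebra $K[t]\otimes\Lambda W^{\leq m}$ is stable under $D$.

\begin{prop}[{\cite[Proposition 4.2]{Hal85}}]\label{P:Halperin}
If $X$ is a simply connected finite complex with minimal model $M$, then $\rk_0(X)=\rk_\QQ(M)$. \qed
\end{prop}

The next three lemmas are standard.

\begin{lem}\label{L:top}
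Let $A$ be a cdga over $K[t]$ which is free as a graded $K[t]$-module. Suppose that $H(A)$ is finite-dimensional with top degree $\delta$. Then the quotient of $A$ by $k$ independent linear forms in the $t_j$ has finite-dimensional cohomology with top degree $\delta+k$.
\end{lem}

\begin{proof}
By induction it is enough to treat a single non-zero form $z$. The statement then follows from the exact sequence
\[
H^j(A)\longrightarrow H^j(A/zA)\longrightarrow H^{j-1}(A)\xrightarrow{\ z\ } H^{j+1}(A).\qedhere
\]
\end{proof}

In particular $\rk_K(M)$ is at most the top degree of $H(M)$, and almost free Borel differentials exist in every rank up to $\rk_K(M)$.

\begin{lem}\label{L:basic}
Let $D$ be a Borel differential of rank $\ell$ on $M$ over $K$.
\begin{enumerate}
\item It is almost free if and only if each $t_j$ is nilpotent in cohomology.
\item Suppose that $D$ is almost free. Let $K'$ be an extension of $K$ and let $\tau$ be a non-zero vector in $(K')^\ell$. Then the substitution $t_j=\tau_jt$ gives an almost free Borel differential of rank $1$ over $K'$.
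\end{enumerate}
\end{lem}

\begin{proof}
Filtering by degree in $K[t]$ gives a first quadrant spectral sequence with second page $K[t]\otimes H(M)$. Since $K[t]$ is Noetherian, the cohomology of $D$ is a finitely generated $K[t]$-module. This gives (1). For (2), extend scalars and apply Lemma~\ref{L:top} to $\ell-1$ independent linear forms vanishing at $\tau$.
\end{proof}

\begin{notation}
For a connected cdga $A$, we write $A_{[n]}$ for its quotient by the differential ideal $A^{>n}\oplus C$, where $C$ is a complement to the cocycles in $A^n$. The projection $A\to A_{[n]}$ induces an isomorphism on cohomology in degrees at most $n$.
\end{notation}

\begin{lem}\label{L:trunc}
Let $\Lambda W$ and $\Lambda W'$ be minimal Sullivan algebras over $K$, generated in degrees at least $2$, with no cohomology above degree $n$. If the cdgas $\Lambda W^{\leq n}$ and $\Lambda W'^{\leq n}$ are isomorphic, then so are $\Lambda W$ and $\Lambda W'$.
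\end{lem}

\begin{proof}
The projection $\Lambda W\to(\Lambda W)_{[n]}=(\Lambda W^{\leq n})_{[n]}$ is a quasi-isomorphism, and similarly for $W'$. Thus $\Lambda W$ and $\Lambda W'$ are minimal models of the same cdga.
\end{proof}

\subsection{Systems of equations}

A \emph{system} is a finite list of polynomials with integer coefficients. It is \emph{solvable in $K$} if these polynomials have a common zero with coordinates in $K$. By introducing new variables for intermediate products, any system can be replaced by one of degree at most $2$ which is solvable in the same fields. We will use the following bilinear normal form, where $e_1$ denotes the first standard basis vector.

\begin{lem}\label{L:pencil}
Let $f$ be a system of $h$ polynomials of degree at most $2$ in $s$ variables, and let $n=2s+h+2$. One can compute an injective linear map $x\mapsto S(x)$, from $\QQ^{s+1}$ to the symmetric $n\times n$ matrices, with the following property. For every field $K$, the system $f$ is solvable in $K$ if and only if
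\[
S(x)\xi=e_1\quad\text{for some }x\in K^{s+1}\text{ and }\xi\in K^n.
\]
\end{lem}

\begin{proof}
Homogenize the polynomials to quadratic forms $F_1,\dots,F_h$ in $x_0,\dots,x_s$, and write $F_j(x)=\sum_{k=0}^sL_{jk}(x)x_k$ with each $L_{jk}$ linear. Let $R(x)$ be the matrix of the linear map $K^{s+1}\to K^{1+s+h}$ given by
\[
\eta\longmapsto\Bigl(x_0\eta_0;\ (x_0\eta_k-x_k\eta_0)_{1\leq k\leq s};\ \bigl(\textstyle\sum_kL_{jk}(x)\eta_k\bigr)_{1\leq j\leq h}\Bigr).
\]
Suppose that $R(x)\eta=e_1$. Then $x_0$ and $\eta_0$ are non-zero, $\eta=(\eta_0/x_0)x$, and $F_j(x)=0$ for all $j$. So $(x_1/x_0,\dots,x_s/x_0)$ is a solution of $f$. Conversely, a solution $z$ of $f$ gives $R(x)\eta=e_1$ with $x=\eta=(1,z)$. We put
\[
S(x)=\begin{pmatrix}0&R(x)\\ R(x)^{\mathsf T}&0\end{pmatrix}.
\]
The first basis vector is in the image of $S(x)$ if and only if it is in the image of $R(x)$. Injectivity holds because the first column of $R(x)$ begins with $x_0,-x_1,\dots,-x_s$.
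\end{proof}

\section{Lifting conditions and bundles of even spheres}\label{S:lifting}

In this section $V$ is a non-zero finite-dimensional rational vector space concentrated in odd degrees at least $3$, and $B=(\Lambda V,0)$. Thus $B$ is the model of a product of odd spheres. We show how to enlarge $B$ so as to impose conditions on its Borel differentials.

\subsection{The construction}

\begin{defi}
Let $D$ be a Borel differential on $B$ over $K$. A homogeneous element $p\in B$ \emph{lifts} if there is a $D$-cocycle congruent to $p$ modulo $(t)$.
\end{defi}

Equivalently, $p$ is in the image of the restriction map $H(K[t]\otimes B,D)\to B_K$.

\begin{defi}\label{D:E}
Let $\Pp=\{p_1,\dots,p_m\}$ be a set of non-zero homogeneous elements of $B$ of positive even degree. Let $\beta$ be the top degree of $B$ and put $\nu=(m+1)\beta+1$. We denote by $E(B,\Pp)$ the Sullivan algebra obtained from $B$ by adjoining generators $u_k,w_k,\hat u_k,\hat w_k$, for $1\leq k\leq m$, where
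\[
|u_k|=4^k\nu,\qquad |w_k|=2\cdot4^k\nu-|p_k|,
\]
and
\[
du_k=dw_k=0,\qquad d\hat w_k=w_k^2,\qquad d\hat u_k=u_k^2-p_kw_k .
\]
\end{defi}

\begin{prop}\label{P:E}
Let $E=E(B,\Pp)$.
\begin{enumerate}
\item The algebra $E$ is a formal, elliptic, two-stage model.
\item Its cohomology is $B[u_k,w_k]_{1\leq k\leq m}/(w_k^2,\ u_k^2-p_kw_k)$. This is free over $B$ on the square-free monomials in the $u_k$ and $w_k$.
\item We have $H^{|u_k|}(E)=\QQ u_k$ and $H^{|w_k|}(E)=\QQ w_k$.
\end{enumerate}
\end{prop}

\begin{proof}
It is clear that $E$ is minimal, finitely generated and two-stage. Adjoin the variables in the order $w_1,u_1,w_2,u_2,\dots$. At each step the new relation is central, and it is monic of degree $2$ in the new variable. So the relations form a regular sequence and their quotient has the stated basis. The map from $E$ to this quotient which sends $\hat u_k$ and $\hat w_k$ to zero is therefore a quasi-isomorphism. This proves (1) and (2).

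For a square-free monomial $\mu=\prod_ku_k^{\epsilon_k}w_k^{\epsilon'_k}$, put $N(\mu)=\sum_k4^k(\epsilon_k+2\epsilon'_k)$. This integer determines $\mu$. The summand $B\mu$ is concentrated in degrees between $N(\mu)\nu-m\beta$ and $N(\mu)\nu+\beta$. Since $\nu>(m+1)\beta$, these intervals are disjoint, and (3) follows.
\end{proof}

\subsection{Comparison of Borel differentials}

The proof of the next result uses the classical fact that a fibration has a degenerate spectral sequence if the cohomology of the fibre has no derivations of negative degree; compare~\cite{Bla56,Mei82}.

\begin{prop}\label{P:compare}
For every field $K$ and every $\ell$, the following are equivalent.
\begin{enumerate}
\item The model $E=E(B,\Pp)$ has an almost free Borel differential of rank $\ell$ over $K$.
\item The model $B$ has an almost free Borel differential of rank $\ell$ over $K$ for which every element of $\Pp$ lifts.
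\end{enumerate}
\end{prop}

\begin{proof}
Assume (2) and choose cocycles $\tilde p_k$ lifting the $p_k$. Extend the differential by
\[
Du_k=Dw_k=0,\qquad D\hat w_k=w_k^2,\qquad D\hat u_k=u_k^2-\tilde p_kw_k .
\]
This is a Borel differential on $E$. The $t_j$ remain nilpotent in cohomology, so it is almost free by Lemma~\ref{L:basic}.

Now let $D$ be an almost free Borel differential on $E$. The new generators have degree greater than $\beta+1$, so $A=K[t]\otimes B$ is stable under $D$. Hence $\tilde A=K[t]\otimes E$ is a relative Sullivan algebra over $A$. Its fibre is obtained from $E_K$ by setting $V$ equal to zero, and has cohomology
\[
C=K[u_k,w_k]_{1\leq k\leq m}/(u_k^2,w_k^2).
\]
Since $A^1=0$, filtering $\tilde A$ by degree in $A$ gives a multiplicative first quadrant spectral sequence with second page $H(A)\otimes C$, converging to $H(\tilde A)$.

We claim that it degenerates. Otherwise, let $d_j$ be the first non-zero differential, with $j\geq2$. It vanishes on $H(A)$. On $C$ it has the form $\sum_i\alpha_i\otimes\delta_i$, where the $\alpha_i$ are a basis of $H^j(A)$ and the $\delta_i$ are derivations of $C$ of degree $1-j$. Let $z$ be one of the generators $u_k,w_k$. Then $2z\delta_i(z)=\delta_i(z^2)=0$. The annihilator of $z$ in $C$ is $zC$, which is zero in degrees less than $|z|$. So $\delta_i(z)=0$ for all $i$ and $z$. Thus $d_j=0$, a contradiction.

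We may therefore choose classes $\tilde u_k,\tilde w_k\in H(\tilde A)$ restricting to $u_k,w_k\in C$, and $H(\tilde A)$ is free over $H(A)$ on the square-free monomials $\tilde\mu$ in these classes. In particular $H(A)$ is finite-dimensional, so $D$ is almost free on $B$.

By part (3) of Proposition~\ref{P:E}, the restriction map $H(\tilde A)\to H(E_K)$ sends $\tilde u_k$ to $u_k$ and $\tilde w_k$ to $w_k$. Write $\tilde u_k^2=\sum_\mu\alpha_\mu\tilde\mu$ with $\alpha_\mu\in H(A)$, and let $\bar\alpha_\mu\in B_K$ be the restriction of $\alpha_\mu$. In $H(E_K)$ we obtain
\[
p_kw_k=u_k^2=\sum_\mu\bar\alpha_\mu\,\mu .
\]
By part (2) of Proposition~\ref{P:E}, we have $\bar\alpha_{w_k}=p_k$. So $p_k$ lifts.
\end{proof}

\section{From equations to Sullivan algebras}\label{S:main}

In this section we fix systems $f_1,\dots,f_r$ of degree at most $2$, with $r\geq1$. We associate to them an algebra $B$ and a set $\Pp$, and we determine the ranks of the almost free Borel differentials on $B$ for which $\Pp$ lifts.

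\subsection{The base and the classes to be lifted}

Let $S_i(x)$ be the symmetric matrix, of size $n_i$, assigned to $f_i$ by Lemma~\ref{L:pencil}.

\begin{defi}\label{D:B}
Let $B=(\Lambda V,0)$, where $V=V^3\oplus V^5\oplus V^{11}$ has the following basis, with $1\leq i\leq r$ and $1\leq j\leq n_i$:
\[
y_i\ \text{ in degree }3,\qquad a_{ij},\ b,\ b'\ \text{ in degree }5,\qquad c_{ij}\ \text{ in degree }11.
\]
If necessary we add one more generator of degree $5$, so that $N=\dim V^5$ is odd.
\end{defi}

Counting degrees gives
\begin{equation}\label{E:degrees}
B^2=B^4=0,\qquad B^{10}=\Lambda^2V^5,\qquad B^{16}=V^{11}\cdot V^5\ \oplus\ \Lambda^2V^3\cdot\Lambda^2V^5 .
\end{equation}
Hence a derivation of $B$ of degree $-1$ vanishes on $V^3\oplus V^5$, and we may identify the space of such derivations with $\Hom(V^{11},\Lambda^2V^5)$.

\begin{notation}
Let $\theta_{i,x}$ be the derivation of degree $-1$ given by
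\[
\theta_{i,x}(c_{ij})=\sum_kS_i(x)_{jk}\,b\,a_{ik},
\]
and by zero on the other generators. We denote by $\Ll$ the rational vector space of all sums $\sum_i\theta_{i,x_i}$. Allowing the $x_i$ to have coordinates in $K$ gives $\Ll_K=K\otimes\Ll$.
\end{notation}

Since the product $\Lambda^2V^5\otimes\Lambda^{N-2}V^5\to\Lambda^NV^5$ is a perfect pairing, so is
\[
\Hom(V^{11},\Lambda^2V^5)\otimes\bigl(V^{11}\cdot\Lambda^{N-2}V^5\bigr)\longrightarrow\Lambda^NV^5,\qquad \theta\otimes p\longmapsto\theta(p).
\]
We write $\Ll^\perp\subseteq V^{11}\cdot\Lambda^{N-2}V^5$ for the annihilator of $\Ll$. A derivation of $B_K$ of degree $-1$ lies in $\Ll_K$ if and only if it vanishes on $\Ll^\perp$.

\begin{defi}\label{D:P}
The set $\Pp$ consists of the following elements of $B$.
\begin{itemize}
\item[(P1)] The products of two distinct basis elements of $V^5$, one for each pair.
\item[(P2)] The elements $q_i=\sum_jc_{ij}a_{ij}$, for $1\leq i\leq r$.
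\item[(P3)] The elements of a basis of $\Ll^\perp$.
\item[(P4)] The elements $y_i\varphi_i$, where $\varphi_i=b\,a_{i1}b'$, for $1\leq i\leq r$.
\end{itemize}
\end{defi}

Their degrees are $10$, $16$, $5N+1$ and $18$ respectively, and all of these are even.

\subsection{Differentials from solutions}

\begin{prop}\label{P:lower}
Suppose that $\ell$ of the systems $f_i$ are solvable in $K$. Then $B$ has an almost free Borel differential of rank $\ell$ over $K$ for which every element of $\Pp$ lifts.
\end{prop}

\begin{proof}
We may assume that the systems in question are $f_1,\dots,f_\ell$. For $i\leq\ell$, choose $x_i$ and $\xi_i=(\xi_{ij})_j$ over $K$ with $S_i(x_i)\xi_i=e_1$. Put
\[
D=\sum_{i\leq\ell}\Bigl(t_i\,\theta_{i,x_i}+t_i^2\,\frac{\partial}{\partial y_i}\Bigr).
\]
This derivation sends every generator into $K[t]\otimes\Lambda V^5$ and vanishes on that subalgebra, so $D^2=0$. It is almost free by Lemma~\ref{L:basic}, since $Dy_i=t_i^2$ for $i\leq\ell$.

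The elements (P1) and (P3) are cocycles, and so are $q_i$ and $y_i\varphi_i$ for $i>\ell$. Let $i\leq\ell$. Since $S_i(x_i)$ is symmetric and the $a_{ij}$ anticommute,
\[
Dq_i=t_i\sum_{j,k}S_i(x_i)_{jk}\,b\,a_{ik}a_{ij}=0 .
\]
Finally, put $\zeta_i=\sum_j\xi_{ij}c_{ij}b'$. Then
\[
D\zeta_i=t_i\sum_k\bigl(S_i(x_i)\xi_i\bigr)_k\,b\,a_{ik}b'=t_i\varphi_i,\qquad D(y_i\varphi_i)=t_i^2\varphi_i .
\]
So $y_i\varphi_i-t_i\zeta_i$ is a cocycle lifting $y_i\varphi_i$.
\end{proof}

\subsection{Solutions from differentials}

We begin with differentials of rank $1$, writing $t$ for $t_1$. By~\eqref{E:degrees}, each $Dy_i$ is then a scalar multiple of $t^2$.

\begin{lem}\label{L:transgress}
Let $D$ be an almost free Borel differential of rank $1$ on $B$, over any field, for which the elements \textup{(P1)} and \textup{(P2)} lift. Then $Dy_i\neq0$ for some $i$.
\end{lem}

\begin{proof}
Call the field $K$, and grade $K[t]\otimes B$ by word length in $V$. Elements of even degree have only components of even word length. So for $v\in V$ we can write $Dv=\gamma(v)+\gamma'(v)$, with $\gamma(v)\in K[t]$ and $\gamma'(v)$ of word length at least $2$. If $\gamma=0$, then the projection $K[t]\otimes B\to K[t]$ is a map of cdgas and $t$ is not nilpotent in cohomology. Thus $\gamma\neq0$.

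Let $2k-1$ be the least degree in which $\gamma$ is non-zero. Then $\gamma\equiv t^k\lambda$ modulo $t^{k+1}$, where $\lambda$ is a non-zero linear form on $V_K$ supported in degree $2k-1$. Let $\iota_\gamma$ and $\iota_\lambda$ be the $K[t]$-linear derivations extending $\gamma$ and $\lambda$.

Suppose that $p\in\Lambda^2V$ lifts to a cocycle $\tilde p$, and let $\tilde p_2$ be the component of $\tilde p$ of word length $2$. Then $\tilde p_2\equiv p$ modulo $t$. The component of $D\tilde p$ of word length $1$ is $\iota_\gamma\tilde p_2$, so this element is zero. Dividing by $t^k$ and setting $t=0$ gives $\iota_\lambda p=0$.

If $2k-1=5$, then (P1) gives $\lambda(v)v'=\lambda(v')v$ for any two distinct basis elements $v,v'$ of $V^5$, so $\lambda=0$. If $2k-1=11$, then (P2) gives $\sum_j\lambda(c_{ij})a_{ij}=0$ for all $i$, and again $\lambda=0$. We conclude that $2k-1=3$.
\end{proof}

\begin{lem}\label{L:solution}
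Let $D$ be a Borel differential of rank $1$ on $B$ over $K$ for which the elements \textup{(P3)} and \textup{(P4)} lift. If $Dy_i\neq0$, then $f_i$ is solvable in $K$.
\end{lem}

\begin{proof}
Write $D=t\theta+t^2\theta'+\cdots$, where $\theta$ and $\theta'$ are derivations of $B_K$ of degrees $-1$ and $-3$. If $p+tp'+\cdots$ is a cocycle, then comparing coefficients of $t$ and $t^2$ gives
\[
\theta(p)=0,\qquad \theta'(p)+\theta(p')=0 .
\]
The first equation, applied to (P3), shows that $\theta\in\Ll_K$. So $\theta=\sum_l\theta_{l,x_l}$ for some vectors $x_l$ over $K$.

By~\eqref{E:degrees}, the derivation $\theta'$ vanishes on $V^5$. By hypothesis $\theta'(y_i)$ is a non-zero scalar. The second equation, applied to $p=y_i\varphi_i$, therefore shows that $\varphi_i=\theta(\zeta)$ for some $\zeta\in B_K^{16}$. Since $\theta$ vanishes on $\Lambda(V^3\oplus V^5)$, we may assume by~\eqref{E:degrees} that $\zeta=\sum_{l,j}c_{lj}\zeta_{lj}$ with $\zeta_{lj}\in V_K^5$. Then
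\[
b\,a_{i1}b'=\sum_{l,j,k}S_l(x_l)_{jk}\,b\,a_{lk}\,\zeta_{lj}.
\]
Let $\xi_j$ be the coefficient of $b'$ in $\zeta_{ij}$. The coefficient of $b\,a_{ik}b'$ on the right-hand side is $\sum_jS_i(x_i)_{jk}\xi_j$. Hence $S_i(x_i)\xi=e_1$, and $f_i$ is solvable in $K$ by Lemma~\ref{L:pencil}.
\end{proof}

\begin{prop}\label{P:upper}
Suppose that $B$ has an almost free Borel differential $D$ of rank $\ell$ over $K$ for which every element of $\Pp$ lifts. Then at least $\ell$ of the systems $f_i$ are solvable in $K$.
\end{prop}

\begin{proof}
We may assume that $\ell\geq1$. By~\eqref{E:degrees}, each $Dy_i$ is a quadratic form $Q_i\in K[t_1,\dots,t_\ell]$. Let $\tau$ be a non-zero vector over an extension of $K$. By Lemma~\ref{L:basic}, substituting $t_j=\tau_jt$ gives an almost free Borel differential $D_\tau$ of rank $1$. Every element of $\Pp$ lifts for $D_\tau$, and $D_\tau y_i=Q_i(\tau)t^2$.

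By Lemma~\ref{L:transgress}, the $Q_i$ have no common non-trivial zero over an algebraic closure of $K$. Fewer than $\ell$ forms in $\ell$ variables always have such a zero, so at least $\ell$ of the $Q_i$ are non-zero. If $Q_i\neq0$, then $Q_i(\tau)\neq0$ for some $\tau\in K^\ell$, because $K$ is infinite. Applying Lemma~\ref{L:solution} to $D_\tau$ shows that $f_i$ is solvable in $K$.
\end{proof}

\subsection{The main theorem}

\begin{teo}\label{T:main}
There is an algorithm which assigns to systems $f_1,\dots,f_r$ a formal, elliptic, two-stage model $E$ such that, for every field $K$ of characteristic zero,
\[
\rk_K(E)=\#\{\,i\mid f_i\text{ is solvable in }K\,\}.
\]
\end{teo}

\begin{proof}
Replace the systems by ones of degree at most $2$. Take $E=E(B,\Pp)$, with $B$ and $\Pp$ as in Definitions~\ref{D:B} and~\ref{D:P}. The only step which is not given by a formula is the choice of a basis of $\Ll^\perp$, and this is linear algebra over $\QQ$. The model $E$ has the stated properties by Proposition~\ref{P:E}. The value of $\rk_K(E)$ is given by Propositions~\ref{P:compare}, \ref{P:lower} and~\ref{P:upper}.
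\end{proof}

\begin{rmk}\label{R:sizes}
The number of generators of $E$ in each degree, and the Betti numbers of $E$, depend only on the numbers of variables and equations in the systems of degree at most $2$. Indeed, the maps $x\mapsto S_i(x)$ are injective, so $\dim\Ll^\perp$ does not depend on the coefficients of the equations.
\end{rmk}

\section{From Sullivan algebras to equations}\label{S:converse}
\setcounter{subsection}{1}
\setcounter{prop}{0}

In this section we show that toral rank is always governed by systems of equations. A general model has infinitely many generators, so we first reduce the definition of $\rk_K$ to a finite amount of data.

\begin{prop}\label{P:finite}
Let $M=(\Lambda W,d)$ be a model with no cohomology above degree $n$, and let $1\leq\ell\leq n$. Then $\rk_K(M)\geq\ell$ if and only if the algebra
\[
A=K[t_1,\dots,t_\ell]\otimes\Lambda W^{\leq n+1}
\]
has a $K[t]$-linear differential $D$, making it a cdga, such that $D\equiv d$ modulo $(t)$ and $H^j(A,D)=0$ for $n-\ell<j\leq n+1$.
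\end{prop}

\begin{proof}
An almost free Borel differential of rank $\ell$ on $M$ has no cohomology above degree $n-\ell$, by Lemma~\ref{L:top}. It restricts to $A$, and restriction does not change the cohomology in degrees at most $n+1$. This proves one implication.

Conversely, let $D$ be as in the statement. The cohomology of $A_{[n+1]}$ is finite-dimensional and vanishes above degree $n-\ell$. Choose a minimal relative Sullivan model
\[
A\longrightarrow A'=A\otimes\Lambda U\xrightarrow{\ \simeq\ }A_{[n+1]}
\]
of the projection. The projection is surjective on cohomology and injective in degrees at most $n+1$, so $U$ is concentrated in degrees at least $n+1$. Thus
\[
M'=A'/(t)=\Lambda\bigl(W_K^{\leq n+1}\oplus U\bigr)
\]
is a minimal Sullivan algebra, with the same generators and differentials as $M_K$ in degrees at most $n$. By Lemma~\ref{L:top}, it has no cohomology above degree $n$. By Lemma~\ref{L:trunc}, it is isomorphic to $M_K$. Transporting the differential of $A'=K[t]\otimes M'$ along such an isomorphism gives an almost free Borel differential of rank $\ell$ on $M$.
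\end{proof}

\begin{teo}\label{T:converse}
Let $M=(\Lambda W,d)$ be a model with no cohomology above degree $n$. From $n$ and the cdga $\Lambda W^{\leq n+1}$ one can compute systems $g_1,\dots,g_n$ such that, for every field $K$ of characteristic zero and every $1\leq \ell\leq n$,
\[
\rk_K(M)\geq\ell\quad\Longleftrightarrow\quad g_\ell\text{ is solvable in }K.
\]
\end{teo}

\begin{proof}
We use Proposition~\ref{P:finite}. A derivation $D$ of $A$ congruent to $d$ is specified by the finitely many coefficients of the elements $Dw-dw$, for $w$ in a basis of $W^{\leq n+1}$. We take these coefficients as unknowns. The condition $D^2=0$ on generators is a finite list of polynomial equations. Given this condition, $H^j(A,D)=0$ if and only if there are linear maps $\sigma\colon A^j\to A^{j-1}$ and $\sigma'\colon A^{j+1}\to A^j$ such that $D\sigma+\sigma'D$ is the identity of $A^j$. We add their entries as further unknowns, for each $j$ with $n-\ell<j\leq n+1$. All the resulting equations have rational coefficients and are independent of $K$. Clearing denominators gives $g_\ell$.
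\end{proof}

\section{Computability and change of field}\label{S:consequences}

In this section we combine Theorems~\ref{T:main} and~\ref{T:converse}. Spaces are given as finite simplicial complexes, and an algorithm is only required to work on inputs having the stated properties. We use the fact that the minimal model of a simply connected finite complex can be computed up to any given degree~\cite[Theorem C]{Sim25}.

\subsection{Rational toral rank is not computable}

\begin{teo}\label{T:equiv}
Fix $r\geq1$. Each of the following problems can be solved by an algorithm using an oracle for any other.
\begin{enumerate}
\item Decide whether a system is solvable in $\QQ$.
\item Compute $\rk_0(X)$ for a simply connected finite complex $X$.
\item Given a closed simply connected triangulated manifold $X$ with a formal, elliptic, two-stage minimal model, such that $\rk_0(X)$ is either $0$ or $r$, decide which value occurs.
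\end{enumerate}
\end{teo}

\begin{proof}
Problem (3) is a special case of (2). To solve (2) using (1), put $n=\dim X$ and compute the minimal model of $X$ up to degree $n+1$. By Proposition~\ref{P:Halperin} and Theorem~\ref{T:converse}, the number $\rk_0(X)$ is the number of the systems $g_1,\dots,g_n$ which are solvable in $\QQ$.

To solve (1) using (3), apply Theorem~\ref{T:main} to $r$ copies of the given system. By Proposition~\ref{P:manifold} we can find a closed simply connected triangulated manifold $X$ having the resulting model. Then $\rk_0(X)=r$ if the system is solvable in $\QQ$, and $\rk_0(X)=0$ otherwise.
\end{proof}

We now use two recent results. The first is that problem (1) is undecidable~\cite{OAI26}. The second is that $\ZZ$ is Diophantine in $\QQ$~\cite[Theorem A]{BB26}: there is a system $P(x,z_1,\dots,z_k)$ such that a rational number $x$ is an integer if and only if $P(x,z)=0$ for some $z\in\QQ^k$.

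\begin{teo}\label{T:undecidable}
There is no algorithm which computes the rational toral rank of simply connected finite complexes.

More precisely, for each $r\geq1$ there is a computable sequence $X_1,X_2,\dots$ of closed simply connected triangulated manifolds with the following properties.
\begin{enumerate}
\item Their minimal models are formal, elliptic and two-stage.
\item They all have the same dimension, the same Betti numbers and the same rational homotopy groups.
\item We have $\rk_0(X_n)=r$ if the $n$-th Turing machine halts, and $\rk_0(X_n)=0$ otherwise.
\end{enumerate}
\end{teo}

\begin{proof}
The first statement follows from Theorem~\ref{T:equiv} and~\cite{OAI26}.

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}, there is an integer polynomial $U(x_1,\dots,x_k)$ which has an integer zero with $x_1=n$ if and only if the $n$-th machine halts. Add a copy of the system $P$ for each variable, and then lower the degree. We obtain a fixed system $g$ of degree at most $2$ which has a rational solution with $x_1=n$ if and only if the $n$-th machine halts. Apply Theorem~\ref{T:main} to $r$ copies of the system $(g,\,x_1-n)$, and let $X_n$ be the manifold given by Proposition~\ref{P:manifold}. Properties (1) and (3) hold by construction, and (2) holds by Remark~\ref{R:sizes}.
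\end{proof}

\begin{cor}
Let $G$ be any function from the non-negative integers to themselves. There is no algorithm which assigns to each simply connected finite complex $X$ an integer $\ell\geq0$ with $\ell\leq\rk_0(X)\leq G(\ell)$.
\end{cor}

\begin{proof}
Take $r>G(0)$ in Theorem~\ref{T:undecidable}. Such an algorithm would return $0$ on $X_n$ exactly when the $n$-th machine does not halt.
\end{proof}

\begin{rmk}
These results concern the rational homotopy invariant $\rk_0$, rather than actions on a fixed manifold. They leave the toral rank conjecture untouched. Our examples satisfy it, since $\dim H(E)\geq\dim B\geq 2^r$.
\end{rmk}

\subsection{Dependence on the ground field}

\begin{cor}\label{C:fields}
Let $\rho$ assign a non-negative integer to each field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item There is a model $M$ with $\rho(K)=\rk_K(M)$ for all $K$.
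\item There is a formal, elliptic, two-stage model $M$ with $\rho(K)=\rk_K(M)$ for all $K$.
\item There are systems $f_1,\dots,f_r$ such that, for all $K$, the number of them which are solvable in $K$ is $\rho(K)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{T:converse} shows that (1) implies (3), and Theorem~\ref{T:main} shows that (3) implies (2). Clearly (2) implies (1).
\end{proof}

\begin{example}
Taking $r$ copies of $x^2+1$ gives a model with $\rk_\RR=0$ and $\rk_\CC=r$. The equation $3x^3+4y^3+5=0$ has solutions in $\RR$ and in every $\QQ_p$, but none in $\QQ$~\cite{Sel51}. So $r$ copies of it give a model whose toral rank is $r$ over every completion of $\QQ$ and is $0$ over $\QQ$.
\end{example}

\begin{cor}
Let $K$ be $\RR$, $\CC$ or $\QQ_p$. There is an algorithm which computes $\rk_K$ of the minimal model of a simply connected finite complex.
\end{cor}

\begin{proof}
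Solvability of systems in these fields is decidable~\cite{Tar51,AK66}, so we can apply Theorem~\ref{T:converse}.
\end{proof}

\appendix
\section{Realization by manifolds}\label{A:manifolds}
\setcounter{subsection}{1}
\setcounter{prop}{0}

We use the following case of the realization theorem of Sullivan~\cite{Sul77} and Barge~\cite{Bar76}, in which all the rational Pontryagin classes are taken to be zero; see also~\cite[Theorem 3.2]{FOT08}. Let $M$ be a model whose cohomology satisfies Poincar\'e duality with top degree $n\geq5$. If $4$ divides $n$, assume that the form on $H^{n/2}(M)$ is hyperbolic. Then $M$ is the minimal model of a closed simply connected smooth $n$-manifold.

\begin{prop}\label{P:manifold}
Let $E$ be one of the models constructed in Theorem~\ref{T:main}. Then $E$ is the minimal model of a closed simply connected smooth manifold. Moreover, there is an algorithm which finds a closed simply connected triangulated manifold with minimal model $E$.
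\end{prop}

\begin{proof}
As $E$ is elliptic, $H=H(E)$ satisfies Poincar\'e duality~\cite{Hal77}. Let $n$ be its top degree. The orthogonal complement of the ideal $y_1H$ is the annihilator of $y_1$. By Proposition~\ref{P:E}, the algebra $H$ is free over $\Lambda(y_1)$, so this annihilator is $y_1H$. If $4$ divides $n$, then $y_1H\cap H^{n/2}$ is therefore a Lagrangian subspace and the form on $H^{n/2}$ is hyperbolic. The first statement follows.

For the second, enumerate the finite simplicial complexes $X$ of dimension $n$, searching in parallel for the following finite certificates:
\begin{itemize}
\item for each vertex, an isomorphism between a subdivision of its link and a subdivision of the boundary of the $n$-simplex;
\item a proof that $X$ is connected and that its edge-path group is trivial;
\item an isomorphism between the parts of $E$ and of the minimal model of $X$ generated in degrees at most $n$.
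\end{itemize}
The search for the last certificate starts once the second has been found, and uses~\cite[Theorem C]{Sim25}. The procedure terminates, because the smooth manifold obtained above has a combinatorial triangulation. By Lemma~\ref{L:trunc}, the complex found has minimal model $E$.
\end{proof}

\end{document}
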